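\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}

\title{Functoriality and products determine the Hirzebruch classes of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study natural transformations from the relative Grothendieck group
$K_0(var/X)$ of complex varieties to homology which commute with pushdown and
exterior products. We show that such a transformation is the Hirzebruch class
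transformation $T_y$ as soon as it has the same value on the projective line,
provided $y\neq 0$. No normalization on other manifolds is assumed, and no
compatibility with \'etale maps or deformations. The statement fails for $y=0$.
Consequently a motivic measure not vanishing on the affine line has a homology
class version of this kind only if it is a $\chi_y$-genus. With integral
coefficients only the Chern-Schwartz-MacPherson transformation remains. The
method also applies to Chow groups, to coherent sheaves and to algebraic
cobordism, where it shows that no such theory exists. The main step is a
local-to-global principle for Zariski tubular neighborhoods, proved with the
help of non-separated schemes.
\end{abstract}

\section*{Introduction}

For manifolds, Hirzebruch's theory of multiplicative sequences describes all
multiplicative characteristic classes at once. In \cite{M2} MacPherson asked
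whether the characteristic classes of singular varieties admit a unified theory
of the same kind. Brasselet, Sch\"urmann and Yokura \cite{BSY1,BSY2} constructed
a natural transformation
\[T_y: K_0(var/X)\to H_*(X)\otimes\bb{Q}[y]\]
whose values on a manifold for $y=-1,0,1$ are the Chern, Todd and $L$-classes.
This leaves the other half of the question. Which other theories are there, and
which additive invariants of varieties have a homology class version?

We answer this for theories which do not vanish on the class $\bb{L}$ of the
affine line. Let $R$ be a field of characteristic zero, and consider
homomorphisms
\[\tau: K_0(var/X)\to H_*(X;R)\qquad (X \text{ projective})\]
such that
\begin{itemize}
\item $\tau$ commutes with pushdown,
\item $\tau$ commutes with exterior products,
\item $\tau([id_{\bb{P}^1}])=[\bb{P}^1]+(1-y)[pt]$ for some $y\in R$, $y\neq0$.
\end{itemize}
Our main result is that \emph{these conditions force $\tau=T_y$}
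(Theorem \ref{thm:Ty}).

The hypotheses mention neither tangent bundles nor Hodge structures. In degree
zero, $\tau$ is a priori an arbitrary motivic measure, which might distinguish
non-isomorphic curves of the same genus. The theorem shows that its mere
extension to homology classes makes it a Chern number. Thus the normalization
condition on manifolds, which has been part of the definition of such theories
since \cite{M1}, follows from its simplest case.

The closest earlier results are the following. Kennedy, McCrory and Yokura
\cite{KMY} proved that the natural transformations from \emph{constructible
functions} to rational homology are the linear combinations of the components of
MacPherson's Chern class. For $K_0(var/X)$ it is known that $T_y$ is the only
possibility, \emph{if} one assumes that $\tau$ is given on all manifolds by a
multiplicative class of the tangent bundle (see \cite{BSY2,SY}). It is this
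assumption that we remove. Finally, it is shown in \cite[sec.4]{BSY1} that the
Hodge and weight polynomials have no class version commuting with finite \'etale
pullback.

The difficulty is that additivity gives locality only for the Zariski topology.
In that topology manifolds are not locally isomorphic and submanifolds have no
tubular neighborhoods, so the usual proofs of Riemann-Roch type theorems do not
apply. We first use blow-ups to pass to varieties covered by open subsets of
affine space, at the cost of one factor $\bb{L}$. For these varieties tubular
neighborhoods exist locally. We do not glue them. Instead we extend the classes
to non-separated schemes, and remove the poles of one local tubular neighborhood
at a time by a dilatation. Here we borrow Jouanolou's device in Thomason's form
\cite{We}, Danielewski's fiber product trick \cite{Da}, and the idea of clearing
denominators by dilation from Quillen's patching theorem \cite{Q2}.

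The argument works for other oriented homology theories as well. It characterizes
the motivic Chern class $mC_*$ by its values on projective spaces. In the last
section we show that a theory of this kind can exist only if the formal group law
is isomorphic to $x+z-\gamma xz$ for some $\gamma$. So the change of coefficients
in the cobordism lift of \cite[sec.5]{BSY1} cannot be avoided.

Our results concern uniqueness and non-existence, and two problems are left open.
For $y=0$ there are further theories (Example \ref{ex:zero}), which we do not
classify. We also do not construct Hirzebruch classes in positive
characteristic. For results on Hodge numbers in that setting, under a resolution
hypothesis, see \cite{ASS}.

\tableofcontents

\section{Hirzebruch classes and class theories}

Varieties are reduced quasi-projective schemes over $\bb{C}$. A \emph{manifold}
is a smooth irreducible variety. The group $K_0(var/X)$ is generated by the
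classes $[Y\to X]$, subject to
\[[Y\to X]=[Z\to X]+[Y\setminus Z\to X]\qquad(Z\subset Y \text{ closed}).\]
If $X$ is projective, it is generated by the classes with $Y$ a projective
manifold, by resolution of singularities. We put $\bb{L}=[\bb{A}^1\to pt]$.

For a power series $Q$ with $Q(0)=1$, let $Q(E)$ be the corresponding
multiplicative class of a vector bundle $E$. Hirzebruch's series \cite{Hi} is
\[Q_y(h)=\frac{h(1+y)}{1-e^{-h(1+y)}}-hy ,\]
and its genus is $\chi_y(M)=\sum_p\chi(M,\Omega^p)y^p$. By \cite{BSY1,BSY2} there
are transformations $T_y$ and $mC_*$ on $K_0(var/X)$, commuting with proper
pushdown and exterior products, such that for a manifold $M$
\[T_y([id_M])=Q_y(TM)\cap[M],\qquad
mC_*([id_M])=\sum_p[\Omega^p_M]\,y^p\in G_0(M)\otimes\bb{Z}[y].\]
Both send $\bb{L}$ to $-y$.

Throughout, $R$ is a commutative ring and $A_*$ is one of the following theories:
\begin{itemize}
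\item Borel-Moore homology with coefficients in $R$, or $CH_*\otimes R$. Either
of these is denoted by $H_*(\,\cdot\,;R)$.
\item $G_0\otimes R$, or algebraic cobordism $\Omega_*\otimes R$ \cite{LM}. In
these two cases $R$ is assumed to be torsion free.
\end{itemize}
We ignore the gradings and put $\Lambda=A_*(pt)$. For a manifold $M$ we identify
$A_*(M)$ with the corresponding cohomology ring $A(M)$.

\begin{defn}
A \emph{class theory} with values in $A_*$ is a family of homomorphisms
$\tau:K_0(var/X)\to A_*(X)$, for $X$ projective, which commutes with pushdown and
exterior products and sends $[id_{pt}]$ to $1$. We write
$\tau(X)=\tau([id_X])$ and define $a,b,\ell\in\Lambda$ by
\[\tau(\bb{P}^1)=a[\bb{P}^1]+b[pt],\qquad \ell=\tau(\bb{L}).\]
The theory is \emph{nondegenerate} if $a$ is a unit.
\end{defn}

A manifold is \emph{uniformly rational} if it is covered by open subsets
isomorphic to open subsets of an affine space. This property passes to products,
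to nonempty open subsets and to torsors under vector bundles. We use the
following result of Gromov \cite[3.5.E]{Gr}, proved also in \cite{BB}:
\begin{equation}\label{eq:bl}
\parbox{0.82\textwidth}{The blow-up of a uniformly rational manifold along a
closed submanifold is uniformly rational.}\tag{bl}
\end{equation}

\section{Uniqueness of Hirzebruch classes for singular varieties}

\begin{thm}\label{thm:Ty}
Let $R$ be a $\bb{Q}$-algebra and $y\in R$. Let $\tau$ be a class theory with
values in $H_*(\,\cdot\,;R)$ such that $\tau(\bb{P}^1)=[\bb{P}^1]+(1-y)[pt]$.
Then
\[y\cdot\tau=y\cdot T_y .\]
In particular $\tau=T_y$ if $y$ is not a zero divisor.
\end{thm}

This is a consequence of the following general statement. Its first part is
proved in section \ref{sec:local} and its second part in section \ref{sec:red}.

\begin{thm}\label{thm:main}
Let $\tau$ be a nondegenerate class theory with values in $A_*$.
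\begin{enumerate}
\item There is a series $Q\in1+h\Lambda[[h]]$ such that
\[\tau(M)=a^{\dim M}\,Q(TM)\cap[M]\]
for every uniformly rational projective manifold $M$.
\item If $\tau'$ is a class theory with $\tau'(\bb{P}^n)=\tau(\bb{P}^n)$ for all
$n$, then $\ell\cdot\tau=\ell\cdot\tau'$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:Ty}]
Pushing $\tau(\bb{P}^1)$ down to a point gives $\ell=-y$. Now push
$\tau(\bb{P}^n)$ down to a point. By Theorem \ref{thm:main}.1, the coefficient of
$h^n$ in $Q(h)^{n+1}$ is $1-y+\dots+(-y)^n$. This coefficient is $n+1$ times the
$n$-th coefficient of $Q$, plus a polynomial in the earlier ones. So these
equations have only one solution, which is $Q_y$. Hence $\tau$ and $T_y$ agree on
projective spaces, and Theorem \ref{thm:main}.2 applies. The last claim holds
because $H_*(X;R)$ is a free $R$-module.
\end{proof}

\begin{cor}\label{cor:measure}
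Let $R$ be a field of characteristic zero and $\mu:K_0(var/pt)\to R$ a ring
homomorphism with $\mu(\bb{L})\neq0$. Then $\mu$ is the value on a point of a
nondegenerate class theory in $H_*(\,\cdot\,;R)$ if and only if $\mu=\chi_y$ with
$y=-\mu(\bb{L})$. The class theory is then $T_y$, with its component of complex
dimension $k$ multiplied by $a^k$.
\end{cor}

\begin{proof}
Let $\tau'$ be this rescaling of $T_y$. It is a nondegenerate class theory
lifting $\chi_y$. If $\tau$ lifts $\mu$, then the coefficient of $h^n$ in
$a^nQ(h)^{n+1}$ is $\mu(\bb{P}^n)=\chi_y(\bb{P}^n)$. As before, $\tau$ and $\tau'$
agree on projective spaces, and therefore everywhere.
\end{proof}

With integral coefficients no condition on $\ell$ is needed. Let $e$ be the map
to constructible functions given by $e([f:Y\to X])=f_!1_Y$, and let $c_*$ be the
Chern-Schwartz-MacPherson transformation \cite{M1}.

\begin{cor}\label{cor:csm}
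The only class theory with values in $H_*(\,\cdot\,;\bb{Z})$ and with $a=1$ is
$c_*\circ e$.
\end{cor}

\begin{proof}
The series $Q$ of Theorem \ref{thm:main}.1 has integer coefficients. By the
calculation above it equals $Q_y$, with $y=-\ell\in\bb{Z}$. For an odd prime $p$,
the coefficient of $h^{p-1}$ in $Q_y$ is $(1+y)^{p-1}B_{p-1}/(p-1)!$. The
denominator of the Bernoulli number $B_{p-1}$ is divisible by $p$. So every odd
prime divides $1+y$, which gives $y=-1$, $\ell=1$ and $Q=1+h$. Now apply Theorem
\ref{thm:main}.2 with $\tau'=c_*\circ e$.
\end{proof}

\begin{cor}\label{cor:mC}
A class theory with values in $G_0\otimes\bb{Z}[y]$ which agrees with $mC_*$ on
projective spaces is equal to $mC_*$.
\end{cor}

\begin{proof}
Here $a=1+y$ and $\ell=-y$. Both act injectively on $G_0(X)\otimes\bb{Z}[y]$, so
we may invert them and apply Theorem \ref{thm:main}.2.
\end{proof}

Neither the factor $\ell$ nor the nondegeneracy can be omitted.

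\begin{ex}\label{ex:zero}
For a projective manifold $Y$ put $\sigma(Y)=\sum_p h^{p,0}(Y)z^p\in\bb{Q}[z]$,
and
\[\tau([f:Y\to X])=\sigma(Y)\cdot f_*\bigl(td(TY)\cap[Y]\bigr).\]
Both factors are unchanged if $Y$ is replaced by a blow-up along a submanifold,
or by a projective bundle over $Y$. So $\tau$ respects the blow-up relations,
which by \cite{Bi} give a presentation of $K_0(var/X)$. It commutes with products
by the K\"unneth formula. This class theory agrees with $T_0$ on projective
spaces, but its value on an elliptic curve $E$ is $(1+z)[E]$.
\end{ex}

\begin{ex}
Every ring homomorphism $\mu:K_0(var/pt)\to R$ gives a class theory in singular
homology which is concentrated in degree zero, namely
$[Y\to X]\mapsto\mu(Y)[pt]$ for $X$ connected. Here $a=0$.
\end{ex}

\begin{rem}
A transformation defined on all varieties, and commuting with restriction to open
subsets, is determined by its values on projective varieties. So the results
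above apply to it. They also apply, by composition, to a multiplicative theory
defined on any groups which receive a compatible map from $K_0(var/X)$, such as
the Grothendieck groups of mixed Hodge modules. They then determine the theory on
the image of $K_0(var/X)$.
\end{rem}

\section{Reduction to rational varieties}\label{sec:red}

In this section we deduce the second part of Theorem \ref{thm:main} from the
first.

The theories $\tau$ and $\tau'$ have the same $a$, $b$ and $\ell$. They also have
the same series $Q$, since modulo $h^{n+1}$ it is the quotient of
$Q(T\bb{P}^{n+1})|_{\bb{P}^n}$ by $Q(T\bb{P}^n)$. Put $\delta=\tau-\tau'$. Then
\begin{equation}\label{eq:rat}
\delta([M\to X])=0\quad\text{for $M$ projective and uniformly rational.}
\end{equation}
Moreover $\delta(\bb{L}\cdot\alpha)=\ell\,\delta(\alpha)$ for all $\alpha$.

\begin{lem}\label{lem:sub}
If $Z$ is a closed submanifold of a uniformly rational projective manifold $X$,
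then $\ell\,\delta([Z\to X])=0$.
\end{lem}

\begin{proof}
Embed $Z$ in $X\times\bb{P}^2$ as $Z\times\{0\}$, with codimension $c\geq2$. The
blow-up $B$ along this submanifold satisfies
\[[B\to X]=[X\times\bb{P}^2\to X]+(\bb{L}+\dots+\bb{L}^{c-1})\,[Z\to X].\]
By (\ref{eq:bl}) and (\ref{eq:rat}), the element $s=\ell+\dots+\ell^{c-1}$
annihilates $\delta([Z\to X])$. Using $\bb{P}^3$ instead of $\bb{P}^2$, so does
$s+\ell^c$. Finally $\ell=(s+\ell^c)-\ell s$.
\end{proof}

Now let $Y\subset\bb{P}^m$ be an arbitrary projective manifold, with normal
bundle $\mathcal N$. Let $X$ be the blow-up of $\bb{P}^m\times\bb{P}^2$ along
$Y\times\{0\}$. It is uniformly rational. Its exceptional divisor is the bundle
of lines $E=\bb{P}(\mathcal N\oplus\cO^2)$, and we have maps
\begin{displaymath}\begin{CD}
Y\times\bb{P}^1=\bb{P}(\cO^2) @>i>> E @>j>> X\\
@. @VV p V @.\\
@. Y. @.
\end{CD}\end{displaymath}
By multiplicativity, $\delta(Y\times\bb{P}^1)=\delta(Y)\times\tau(\bb{P}^1)$.
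So Lemma \ref{lem:sub}, applied to $Z=Y\times\bb{P}^1$, gives
\[\ell\cdot j_*i_*\bigl(\delta(Y)\times(a[\bb{P}^1]+b[pt])\bigr)=0 .\]
Apply $p_*j^*$ to this equation. The operator $j^*j_*$ is multiplication by
$c_1(\cO_E(-1))$, and $i^*\cO_E(-1)$ is the pullback of $\cO_{\bb{P}^1}(-1)$.
On $\bb{P}^1$ we have
\[c_1(\cO(-1))\cap(a[\bb{P}^1]+b[pt])=-a[pt].\]
We obtain $a\ell\,\delta(Y)=0$, hence $\ell\,\delta(Y)=0$. The pushdowns of the
classes $[id_Y]$ generate the Grothendieck group over any projective variety.
Therefore $\ell\,\delta=0$. \hfill$\Box$

\section{Zariski local classes on rational varieties}\label{sec:local}

We now prove the first part of Theorem \ref{thm:main}.

\subsection*{Classes of open manifolds and of vector bundles}

Let $U$ be a manifold and $j:U\to\bar U$ a dense open embedding into a
projective variety. Put
\[c(U)=a^{-\dim U}\,j^*\tau([U\to\bar U])\in A(U).\]
Two compactifications are dominated by a third, so $c(U)$ is well defined by
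functoriality and base change. For $U'\subset U$ open and nonempty, the class
$[U\setminus U'\to\bar U]$ is pushed down from $\bar U\setminus U'$. So its image
under $\tau$ restricts to zero on $U'$. This gives the first of the properties
\begin{equation}\label{eq:loc}
c(U)|_{U'}=c(U'),\qquad c(U_1\times U_2)=c(U_1)\times c(U_2),\qquad
c(\bb{A}^1)=1,
\end{equation}
and the other two follow from the definitions. From now on only (\ref{eq:loc}) is
used. If $U$ is uniformly rational, then $c(U)-1$ vanishes on the members of a
finite open cover. It is therefore nilpotent, and $c(U)$ is a unit.

Let $\cS$ be the class of smooth irreducible schemes of finite type over $\bb{C}$
with affine diagonal. These need not be separated. The rings $A(U)$ are part of
singular cohomology, motivic cohomology, Quillen $K$-theory or $MGL$-cohomology
(see \cite{Le} for the last case). These theories satisfy Zariski descent, and so
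are defined on $\cS$. There they have groups with supports, with excision and long
exact sequences, and they are invariant under torsors for vector bundles.

An \emph{affine model} of $X\in\cS$ is a finite composition $P\to X$ of torsors
under vector bundles, with $P$ affine. We identify $A(P)$ with $A(X)$. The
complement of an affine open subset of $X$ is the support of a Cartier divisor,
so $X$ has an ample family of line bundles. By the theorem of Jouanolou and
Thomason \cite[prop.4.4]{We}, such a scheme carries a vector bundle torsor with
affine total space. Thus affine models exist.

For a vector bundle $E$ on a manifold $Z$, we write $c(E)\in A(E)=A(Z)$ for the
class of its total space.

\begin{lem}\label{lem:Q}
There is a series $Q\in1+h\Lambda[[h]]$ such that $c(E)=c(Z)\,Q(E)$ for every
vector bundle $E$ on an affine manifold $Z$.
\end{lem}

\begin{proof}
Let $f:Z\to G$ be a morphism of affine manifolds and $F$ a vector bundle on $G$.
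On $Z\times G$, the bundles $pr_1^*f^*F$ and $pr_2^*F$ are isomorphic along the
graph of $f$. Since $Z\times G$ is affine, this isomorphism extends to a Zariski
neighborhood of the graph. The two total spaces are $f^*F\times G$ and
$Z\times F$. So (\ref{eq:loc}) gives
\begin{equation}\label{eq:graph}
c(f^*F)\cdot f^*c(G)=c(Z)\cdot f^*c(F).
\end{equation}

Every $E$ on $Z$ is of the form $f^*F$ with $G$ affine and uniformly rational.
Indeed, we can take for $G$ a variety of idempotent matrices of fixed rank, which
is an affine model of a Grassmannian. Put
\[\theta(E)=f^*\bigl(c(G)^{-1}c(F)\bigr).\]
Two choices $(f_1,G_1,F_1)$ and $(f_2,G_2,F_2)$ both factor through the scheme of
isomorphisms between $F_1$ and $F_2$ over $G_1\times G_2$. This scheme is affine
and uniformly rational, so its class is a unit. Applying (\ref{eq:graph}) to its
two projections shows that $\theta(E)$ is well defined. As it comes from a
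Grassmannian, $\theta(E)$ is central, and (\ref{eq:graph}) gives
$c(E)=c(Z)\theta(E)$.

The class $\theta$ commutes with pullback. By (\ref{eq:loc}) it is multiplicative
for direct sums and equal to $1$ on trivial bundles. Using affine models it
extends to bundles on all manifolds, and it is multiplicative for exact
sequences, since these split on an affine model. Define $Q$ by
$Q(c_1(\cO(1)))=\theta(\cO(1))$ on all projective spaces. A line bundle on an
affine manifold is a pullback of $\cO(1)$. So $\theta(E)=Q(E)$ by the splitting
principle.
\end{proof}

Put $u(U)=c(U)\,Q(TU)^{-1}$. These classes again satisfy (\ref{eq:loc}), and
\begin{equation}\label{eq:vb}
u(E)=u(Z)\quad\text{for a vector bundle $E$ on an affine manifold $Z$.}
\end{equation}
We have to show that $u(M)=1$ for $M$ projective and uniformly rational.

\subsection*{Extension to non-separated schemes}

For $X\in\cS$ with affine model $P$, put
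\[\tilde u(X)=u(P)\in A(X).\]
If $P'$ is another affine model, then $P\times_XP'$ is an iterated vector bundle
over both $P$ and $P'$, because vector bundle torsors over affine schemes are
trivial. So $\tilde u(X)$ is well defined by (\ref{eq:vb}). By construction
$\tilde u(X)=u(X)$ for $X$ affine, and $\tilde u(E)=\tilde u(X)$ for every vector
bundle $E$ on $X\in\cS$.

Moreover, $\tilde u$ is compatible with restriction to a nonempty open subset
$X'\subset X$. To see this, write the preimage of $X'$ in $P$ as a union of
principal open subsets $P_{f_1},\dots,P_{f_m}$. Then
\[P'=\Bigl\{\sum\xi_if_i=1\Bigr\}\subset P\times\bb{A}^m\]
is an affine model of $X'$. The product $P'\times\bb{G}_m$ is isomorphic over $P$
to the open subset $\{\sum\xi_if_i\neq0\}$ of $P\times\bb{A}^m$. So $u(P')$ is the
pullback of $u(P)$, by (\ref{eq:loc}).

Let $B\subset X$ be closed of pure codimension one. We write $X^{[n]}$ for the
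scheme obtained by gluing $n$ copies $X_1,\dots,X_n$ of $X$ along $X\setminus B$.
It belongs to $\cS$, since $X\setminus B\to X$ is an affine morphism.

\begin{lem}\label{lem:exc}
\begin{enumerate}
\item A class on $X^{[3]}$ which vanishes on $X_1\cup X_2$ and on $X_1\cup X_3$
is zero.
\item Let $V\subset X$ be an open subset containing $B$. A class on $X^{[2]}$
which vanishes on one copy of $X$ and on $V^{[2]}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $X_1$ in $X^{[n]}$ is a disjoint union of $n-1$ copies of $B$.
The projection $X^{[n]}\to X$ is a retraction onto $X_1$, so the long exact
sequence of this pair splits. By excision,
\[\ker\bigl(A(X^{[n]})\to A(X_1)\bigr)=A_B(X)^{n-1},\]
where $A_B$ denotes the group with supports in $B$. This gives the first claim.
The second follows because $A_B(X)=A_B(V)$.
\end{proof}

\begin{lem}\label{lem:lociso}
If $\pi:Y\to X$ is a local isomorphism in $\cS$, then
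$\tilde u(Y)=\pi^*\tilde u(X)$.
\end{lem}

\begin{proof}
Consider first the projections $X^{[n]}\to X$, and let $d_n$ be the difference
between $\tilde u(X^{[n]})$ and the pullback of $\tilde u(X)$. Then $d_2$
vanishes on each copy of $X$, and $d_3$ restricts to $d_2$ on the union of any
two copies. Let $\phi:X^{[3]}\to X^{[2]}$ send $X_1$ to $X_1$ and both $X_2$ and
$X_3$ to $X_2$. Lemma \ref{lem:exc}.1 gives $d_3=\phi^*d_2$. Restricting this to
$X_2\cup X_3$, we get $d_2=0$.

Now let $\pi$ be arbitrary. The preimage of a prime divisor $B\subset X$ is a
disjoint union of prime divisors, say $n_B$ of them. We use induction on
$\sum_B\max(n_B-1,0)$. This sum is finite, since $\pi$ is injective on a dense
open subset.

Suppose that $\pi^{-1}(B)=B_1\sqcup\dots\sqcup B_n$ with $n\geq2$. Map
$Y\setminus(B_2\cup\dots\cup B_n)$ to $X_1$ and $Y\setminus B_1$ to $X_2$. This
factors $\pi$ through a local isomorphism $Y\to X^{[2]}$ for which the sum is
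smaller, and we conclude by induction and the first case.

If the sum is zero, then $\pi$ is an open embedding. Indeed, suppose that two
open subsets $U_1,U_2\subset Y$ map isomorphically onto the same affine open
subset of $X$. Then $U_1\cap U_2$ is affine and contains all points of
codimension one of $U_1$ and of $U_2$. Hence $U_1=U_1\cap U_2=U_2$, and $\pi$ is
injective.
\end{proof}

Let $f:Z\to X$ and $f':Z\to X'$ be morphisms in $\cS$. We say that a birational
map $g:X\dashrightarrow X'$ is an \emph{isomorphism along $Z$} if, for each
$z\in Z$, it identifies the local rings $\cO_{X,f(z)}$ and $\cO_{X',f'(z)}$
compatibly with their maps to $\cO_{Z,z}$.

\begin{lem}\label{lem:germ}
If such a map $g$ exists, then $f^*\tilde u(X)=f'^*\tilde u(X')$.
\end{lem}

\begin{proof}
For each $z$, the map $g$ induces an isomorphism between affine neighborhoods of
$f(z)$ and $f'(z)$. The graphs of these isomorphisms are open in the closure of
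the graph of $g$ in $X\times X'$. Their union $Y$ belongs to $\cS$, the morphism
$(f,f')$ factors through $Y$, and both projections of $Y$ are local isomorphisms.
Now apply Lemma \ref{lem:lociso}.
\end{proof}

\subsection*{Local tubular neighborhoods}

Let $X\in\cS$, let $D\subset X$ be a smooth irreducible divisor, and let $N$ be
the total space of its normal bundle. Let $V\subset D$ be open and nonempty. A
birational map $N\dashrightarrow X$ is \emph{tubular along $V$} if it is an
isomorphism along $V$, with respect to the zero section and the inclusion, and
induces the identity on the normal bundle of $V$.

\begin{prop}\label{prop:tube}
Let $q_1,\dots,q_r\in\cO(X)$ have no common zero on $D$, and suppose that none of
them vanishes identically on $D$. Assume that for each $j$ there is a birational
map $g_j:N\dashrightarrow X$ which is tubular along $D_{q_j}=D\cap\{q_j\neq0\}$.
Then
\[\tilde u(X)|_D=\tilde u(D).\]
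\end{prop}

\begin{proof}
We use induction on $r$. Put $q=q_1$ and $B=D\cap\{q=0\}$. If $B$ is empty, in
particular if $r=1$, the claim follows from Lemma \ref{lem:germ} and the equality
$\tilde u(N)=\tilde u(D)$. So assume that $B$ is not empty.

Let $\mathcal I$ be the ideal of $D$. For $n\geq2$ consider the dilatation
\[X'=\Spec_X\cO_X[\mathcal I/q^n].\]
Over an affine open subset $\Spec S$ on which $\mathcal I=(t)$, it is the
hypersurface $t=q^nw$ in $\Spec S[w]$. Thus $X'$ is smooth and irreducible, and
$X'\to X$ is an isomorphism over $X_q$. The divisor $D'=\{w=0\}$ maps
isomorphically onto $D$.

Write $S_0=S/(t)$, and let $q_0\in S_0$ be the class of $q$. Then $N$ is locally
$\Spec S_0[s]$, where the coordinate $s$ corresponds to $t$. The normal bundle
$N'$ of $D'$ is locally $\Spec S_0[w_0]$, with $s=q_0^nw_0$. In particular each
$g_j$ can be regarded as a birational map $N'\dashrightarrow X'$. It induces the
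identity on normal bundles at the generic point of $D'$, and hence wherever it is
an isomorphism along $D'$.

\emph{Claim 1. For each $j$, the map $g_j$ is tubular along $D'_{q_j}$.}

Let $x\in D_{q_j}$, and use $g_j$ to identify $\cO_{N,x}$ and $\cO_{X,x}$ with one
local ring $(\cO,\mathfrak m)$. The local rings of $X'$ and $N'$ at the
corresponding point of $D'$ are $\cO[w]_{(\mathfrak m,w)}$ and
$\cO[w_0]_{(\mathfrak m,w_0)}$. We have $s=\epsilon t$ with $\epsilon$ a unit, and
\[q_0^n=q^n+tk=q^n(1+wk)\quad\text{for some $k\in\cO$.}\]
Hence $w_0=\epsilon w/(1+wk)$. By symmetry there is a similar formula for $w$ in
terms of $w_0$. So the two local rings coincide, compatibly with restriction to
$D'$.

\emph{Claim 2. For $n$ large, the map $g_1$ is tubular along all of $D'$.}

It suffices to treat each of finitely many charts $\Spec S$ as above. Identify
the function fields by $g_1$. A rational function which is regular at all points
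of $\{t=0\}\subset\Spec S_q$ has the form $F/(1+tG)$ with $F,G\in S_q$, because
its ideal of denominators is comaximal with $(t)$.

Let $f$ run through a finite set of generators of $S$ which contains $q$, and let
$f_0\in S_0\subset S_0[s]$ be the class of $f$. Since $g_1$ is tubular along
$D_q$, each of the functions
\[(f_0-f)/t\qquad\text{and}\qquad(s-t)/t^2\]
has the form just described. Choose $n$ so large that $q^{n-1}F$ and $q^{n-1}G$
lie in $S$ for all $F$ and $G$ which occur. Let $\cO'$ be the local ring of $X'$
at a point $x\in D'$. Substituting $t=q^nw$, we get
\[f_0-f\in qw\,\cO',\qquad s/t\in1+w\,\cO'.\]
For $f=q$ this shows that $q_0/q\in1+w\,\cO'$. Hence
$w_0=s/q_0^n\in w(1+w\,\cO')$. So $S_0[w_0]\subset\cO'$, and reduction modulo $w$
induces the natural map $S_0[w_0]\to\cO_{D',x}$. It follows that
$\cO_{N',x}\subset\cO'$. The same argument with the roles of $(S,t,q)$ and
$(S_0[s],s,q_0)$ exchanged gives the opposite inclusion for $n$ large. This proves
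Claim 2.

Fix such an $n$, and glue $X$ and $X'$ along $X_q$. The resulting scheme
$\tilde X$ belongs to $\cS$. It contains the smooth divisor
$\tilde D=D\cup D'=D^{[2]}$, the double of $D$ along $B$, whose normal bundle is
glued from $N$ and $N'$. Consider
\[d=\tilde u(\tilde X)|_{\tilde D}-\tilde u(\tilde D)\in A(D^{[2]}).\]
By Claim 2 and Lemma \ref{lem:germ}, $d$ vanishes on the copy $D'$.

The open subset $V=D_{q_2}\cup\dots\cup D_{q_r}$ contains $B$. By Claim 1, the
induction hypothesis applies to the scheme
$\tilde X_{q_2}\cup\dots\cup\tilde X_{q_r}$, its divisor $V^{[2]}$ and the maps
$g_2,\dots,g_r$. So $d$ vanishes on $V^{[2]}$. Lemma \ref{lem:exc}.2 now gives
$d=0$, and restriction to the copy $D$ proves the proposition.
\end{proof}

\subsection*{End of the proof}

Suppose first that $M$ is affine and uniformly rational, of dimension $d$. Let
$t:X\to\bb{A}^1$ be the deformation to the normal cone of the diagonal in
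$M\times M$. It is an affine manifold with
\[D=t^{-1}(0)=TM,\qquad X\setminus D=M\times M\times\bb{G}_m,\qquad
N=TM\times\bb{A}^1 .\]
Cover $M$ by nonempty principal open subsets $M_j=M_{q_j}$, each isomorphic to an
open subset of $\bb{A}^d$. We regard $q_j$ as a function on $X$ through the first
factor. The deformation space of $M_j$ is open in $X$ and contains
$D_{q_j}=TM_j$. In the coordinates $x$, $\xi=(x'-x)/t$ and $t$, it is
\[\{(x,\xi,t)\in\bb{A}^{2d+1}\;:\;x\in M_j,\ x+t\xi\in M_j\}.\]
This is also an open neighborhood of $TM_j\times\{0\}$ in $N$. So we obtain a
birational map which is tubular along $D_{q_j}$. Proposition \ref{prop:tube} and
(\ref{eq:vb}) give
\[u(X)|_{TM}=u(TM)=u(M).\]

Now pull $u(X)$ back by the diagonal embedding $M\times\bb{A}^1\to X$. By homotopy
invariance its restrictions to $t=0$ and $t=1$ agree. The first is $u(M)$, and the
second is $u(M)^2$ by (\ref{eq:loc}). Since $u(M)$ is a unit, we get $u(M)=1$.

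It remains to pass from affine to projective manifolds. Let
$W\subset\bb{P}^m\times\check{\bb{P}}^m$ be the complement of the incidence
divisor. It is an affine model of both factors. Let $M$ be uniformly rational and
$M\to\bb{P}^m$ an affine morphism. Then $W_M=M\times_{\bb{P}^m}W$ is affine,
uniformly rational and open in $M\times\check{\bb{P}}^m$. Therefore
\begin{equation}\label{eq:W}
\bigl(u(M)\times u(\check{\bb{P}}^m)\bigr)|_{W_M}=1 .
\end{equation}
First take $M=W$. Then $u(M)=1$, and $W_M$ is an affine model of
$\check{\bb{P}}^m$. So $u(\check{\bb{P}}^m)=1$. Next take for $M$ a uniformly
rational closed submanifold of $\bb{P}^m$. Since $W_M$ is an affine model of $M$,
equation (\ref{eq:W}) gives $u(M)=1$. This means that
$\tau(M)=a^{\dim M}Q(TM)\cap[M]$, and Theorem \ref{thm:main} is proved.
\hfill$\Box$

\section{Class theories in algebraic cobordism}

Let $F_A$ be the formal group law over $\Lambda$ which describes first Chern
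classes of tensor products in $A$. The existence of a class theory restricts this
law, whatever the value of $\ell$.

\begin{thm}\label{thm:fgl}
If $A_*$ admits a nondegenerate class theory, then $F_A$ is strictly isomorphic
over $\Lambda$ to
\[x+z-\gamma xz,\qquad\gamma=(1-\ell)/a .\]
\end{thm}

\begin{proof}
Let $Q$ be the series of Theorem \ref{thm:main}.1. Following Quillen \cite{Q1}
(see also \cite[ch.4]{LM}), twist the orientation of $A$ by $Q$. The new first
Chern class is $c_1/Q(c_1)$, so the new law $F$ is strictly isomorphic to $F_A$.
The new class in $\Lambda$ of a projective manifold $M$ is
$\varphi(M)=\int_MQ(TM)$.

Let $H_{m,n}\subset\bb{P}^m\times\bb{P}^n$ be a smooth divisor of bidegree
$(1,1)$. As in every oriented theory,
\[\sum_{m,n}\varphi(H_{m,n})\,x^mz^n=F(x,z)\,P(x)P(z),\qquad
P(x)=\sum_n\varphi(\bb{P}^n)\,x^n .\]
So $F$ is determined by the values of $\varphi$ on projective spaces and on the
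$H_{m,n}$. Each of these manifolds $M$ is a projective bundle over a projective
space. It is therefore uniformly rational, and its class in $K_0(var/pt)$ is a
polynomial in $\bb{L}$. By Theorem \ref{thm:main}.1,
\[\varphi(M)=a^{-\dim M}\chi_{-\ell}(M).\]

Hence $F$ is the specialization, at $\alpha=1/a$ and $\beta=\ell/a$, of the law of
the $\bb{Z}[\alpha,\beta]$-valued genus
\[M\mapsto\sum_p(-1)^p\chi(M,\Omega^p)\,\alpha^{\dim M-p}\beta^p .\]
The logarithm of this genus is
$(\alpha-\beta)^{-1}\log\bigl((1-\beta x)/(1-\alpha x)\bigr)$, so that
\[F(x,z)=\frac{x+z-(\alpha+\beta)xz}{1-\alpha\beta xz}.\]
The series $x/(1-\beta x)$ is a strict isomorphism from $F$ to
$x+z-(\alpha-\beta)xz$.
\end{proof}

\begin{cor}\label{cor:cob}
Let $R$ be torsion free, and suppose that some prime number $p$ is not invertible
in $R$, as for $R=\bb{Z}[y,y^{-1},(1+y)^{-1}]$. Then there is no nondegenerate
class theory with values in $\Omega_*\otimes R$.
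\end{cor}

\begin{proof}
Choose a homomorphism from $R$ to a field $K$ of characteristic $p$. By
\cite{LM}, the ring $\Omega_*(pt)$ carries the universal formal group law. So
there is a homomorphism $\Omega_*(pt)\otimes R\to K$ which sends $F_A$ to a law of
height two. But over $K$ the law $x+z-\gamma xz$ has height one or infinity. This
contradicts Theorem \ref{thm:fgl}.
\end{proof}

\end{document}
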